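\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setenumerate[1]{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Zeros of recurrences in two variables]{A Skolem--Mahler--Lech type result for recurrences in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
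Let $S(x,y)$ be a polynomial with non-negative coefficients and no constant term, in which both monomials $x$ and $y$ occur. We prove that the indices of the vanishing Taylor coefficients of a reduced fraction $P/(1-S)^\nu$ lie on an algebraic curve. For algebraic data we bound all other coefficients from below, outside a curve, with the best possible exponent in the generic case. The same Diophantine argument shows that the Erd\H{o}s--Moser equation has finitely many solutions once the power $j^k$ is replaced by $j(j+h)\cdots(j+(k-1)h)$, for any positive rational $h\neq1$. The classical case $h=0$ remains open.
\end{abstract}

\maketitle

\section{Introduction}
The zeros of a linear recurrence sequence form a set of a very simple shape. In the language of generating functions, the classical result reads as follows.

\begin{thm*}[Skolem--Mahler--Lech, \cite{lech}]
Let $\sum_n a(n)x^n$ be a rational function over a field of characteristic zero. Then $\{n : a(n)=0\}$ is the union of a finite set and finitely many arithmetic progressions.
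\end{thm*}

It is natural to ask what remains true in several variables. In positive characteristic there is a complete answer, which extends the one-variable theorem of Derksen \cite{derksen}.

\begin{thm*}[Adamczewski--Bell, \cite{AB}]
The indices of the vanishing coefficients of an algebraic power series in several variables over a field of characteristic $p>0$ form a $p$-automatic set.
\end{thm*}

In characteristic zero the problem is open already for rational functions of two variables. Their coefficient arrays include all polynomials $G(m,n)$, so the integral points of every plane curve appear. They also include $2^m-n$, whose zeros are sparse and lie on no algebraic curve. We show that this second phenomenon does not occur for the denominators which count weighted lattice paths.

Let us call a polynomial $S=\sum s_{ij}x^iy^j\in\RR[x,y]$ \emph{admissible} if
\[
 s_{ij}\geq0\ \text{ for all } i,j,\qquad s_{00}=0,\qquad s_{10}>0,\qquad s_{01}>0.
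\]
Its \emph{positive arc} is $\Ac:=\{(x,y)\in\RR_{\geq0}^2 : S(x,y)=1\}$. For an integer $\nu\geq1$ and $P\in\CC[x,y]$, we write
\[
 \frac{P}{(1-S)^\nu}=\sum_{m,n\geq0}a(m,n)x^my^n,\qquad \frac{1}{(1-S)^\nu}=\sum_{m,n\geq0}b(m,n)x^my^n .
\]
All $b(m,n)$ are positive. We assume throughout that $P$ does not vanish identically on $\Ac$. This holds whenever $P$ is coprime to $1-S$. Our main theorem is the following.

\begin{thm}\label{thm_main}
If $S$ is admissible, then there is a non-zero polynomial $G\in\ZZ[X,Y]$ such that $G(m,n)=0$ for all $m,n\geq0$ with $a(m,n)=0$.
\end{thm}

No restriction can be placed on the curve. Indeed, for any non-zero $G$ the array $G(m,n)\binom{m+n}{m}$ belongs to our class, since it is obtained by applying $G(x\partial_x,y\partial_y)$ to $(1-x-y)^{-1}$. The example $(1-x^2-y)^{-1}$ shows that the condition on $s_{10}$ and $s_{01}$ cannot simply be dropped.

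For algebraic data we obtain more. As we shall see, for each $t\in[0,1]$ there is a unique point $(x_t,y_t)\in\Ac$ at which $(xS_x:yS_y)=(t:1-t)$, and it depends analytically on $t$. The zeros of $t\mapsto P(x_t,y_t)$ in $[0,1]$ will be called the \emph{critical directions}. They are algebraic and finite in number. Let $e$ be the largest of their multiplicities, with $e=0$ if there are none.

\begin{thm}\label{thm_bound}
Let $S$ be admissible, and let $S$ and $P$ have algebraic coefficients. Suppose that $\kappa=8e+6$, or that $e\leq1$ and $\kappa>2$. Then
\[
 |a(m,n)|>\frac{b(m,n)}{(m+n)^{\kappa}}
\]
for all $(m,n)\in\ZZ_{\geq0}^2$ outside an algebraic curve defined over $\QQ$. If no critical direction is rational or quadratic, the inequality has only finitely many exceptions.
\end{thm}

For $S=x+y$, $\nu=1$ and $P=x-\xi$ with $0<\xi<1$, we have $a(m,n)/b(m,n)=m/(m+n)-\xi$. So Theorem~\ref{thm_bound} contains Roth's theorem, and the condition $\kappa>2$ is sharp.

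The asymptotic theory of such arrays is well developed, see Ney--Spitzer \cite{NS} and Pemantle--Wilson \cite{PW}. Away from the axes, it shows that zeros can accumulate only in critical directions. It does not say which lattice points in these directions are zeros. For Pascal's triangle the quotient $a/b$ is a rational function of $m$ and $n$, and Siegel's theorem applies directly, as in the work of Jenkins \cite{jenkins}. In general no such formula is available. A first example is given by the Delannoy numbers $D(m,n)$, the coefficients of $(1-x-y-xy)^{-1}$.

\begin{cor}\label{cor_delannoy}
The equation $D(m+1,n)=D(m,n+2)$ has only finitely many solutions.
\end{cor}

Our second application concerns the equation
\begin{equation}\label{eq_EM}
 1^k+2^k+\dots+(m-1)^k=a\,m^k
\end{equation}
of Erd\H{o}s and Moser \cite{moser}, with the multiplier $a$ studied by Moree \cite{moree}. For $a=1$, Gallot, Moree and Zudilin \cite{GMZ} expanded $k$ asymptotically in terms of $m$ and showed that a solution with $k\geq2$ has $m>10^{10^9}$; see \cite{MR} for a recent refinement of their criterion. It is not known whether the number of solutions is finite. Put
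\[
 (z)_{k,h}:=z(z+h)\cdots(z+(k-1)h),
\]
so that $(z)_{k,0}=z^k$.

\begin{thm}\label{thm_EM}
Let $a$ and $h$ be positive rational numbers with $h\neq1$. Then
\[
 (1)_{k,h}+(2)_{k,h}+\dots+(m-1)_{k,h}=a\,(m)_{k,h}
\]
has only finitely many solutions in positive integers $k,m$. More precisely, for every $\epsilon>0$, all but finitely many pairs $(k,m)$ satisfy
\[
 \Bigl|\,\sum_{j=1}^{m-1}\frac{(j)_{k,h}}{(m)_{k,h}}-a\Bigr|>(k+m)^{-2-\epsilon}.
\]
\end{thm}

The value $h=1$ has to be excluded, because then every pair with $m-1=a(k+1)$ is a solution.

Let us be explicit about what is not proved here. We do not treat arbitrary denominators, and we do not decide which points of the curve in Theorem~\ref{thm_main} are zeros. The results are ineffective. Finally, Theorem~\ref{thm_EM} does not settle \eqref{eq_EM}. The proof uses that the limit of $k/m$, namely $((1+1/a)^h-1)/h$, is algebraic, whereas for $h=0$ this limit is $\log(1+1/a)$.

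The proofs consist in constructing small linear forms in the monomials $m^in^j$. We first show that, near a critical direction, $a/b$ has an asymptotic expansion to all orders with algebraic coefficients. The expansion must remain valid up to the axes, where the usual saddle point analysis degenerates. We therefore write $a/b$ as an exact average over lattice paths and generate the expansion by two integration by parts formulas. The resulting series need not converge, but only finitely many of its terms are used.

Section~\ref{sec_arc} collects the facts we need about the positive arc and about random paths. In Section~\ref{sec_loc} we estimate the normalized coefficients, and in Section~\ref{sec_exp} we derive their expansion. Sections~\ref{sec_main} and~\ref{sec_EM} deduce the theorems from the following criterion.

Let $\Zc\subseteq\ZZ\times\ZZ_{>0}$ be an infinite set of pairs $(p,q)$ along which $q\to\infty$ and $p/q\to\xi\in\RR$. Put $\tau:=p/q-\xi$ and $w:=1/q$. We say that $v\colon\Zc\to\CC$ \emph{has the expansion} $\Phi\in\CC[[\tau,w]]$ if
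\[
 v(p,q)=\Phi_{<K}(\tau,w)+O\bigl((|\tau|+w)^K\bigr)\qquad\text{for every }K\geq1,
\]
where $\Phi_{<K}$ consists of the terms of $\Phi$ of total degree less than $K$.

\begin{thm}\label{thm_crit}
Let $\xi$ be algebraic, and assume one of the following conditions.
\begin{enumerate}
\item There is a function $v=O(q^{-8e-6})$ on $\Zc$ with an expansion $\Phi\in\Qb[[\tau,w]]$ such that $\Phi(\tau,0)$ has finite order $e\geq1$.
\item There are $\beta,\gamma\in\Qb$ and $\epsilon>0$ such that $p=\xi q+\beta+\gamma/q+O(q^{-1-\epsilon})$ on $\Zc$.
\end{enumerate}
Then $\Zc$ lies on finitely many algebraic curves defined over $\QQ$, and $[\QQ(\xi):\QQ]\leq2$.
\end{thm}

We derive this from Schmidt's Subspace Theorem in Section~\ref{sec_crit}. The idea of filtering a space of functions by the order of vanishing at a point at infinity is due to Corvaja and Zannier, who used it in their proof of Siegel's theorem \cite{CZ1}. They also applied the Subspace Theorem to truncations of power series with algebraic coefficients \cite{CZ2}. Here their method is applied to a formal curve.

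\section{The positive arc and random lattice paths}\label{sec_arc}
In this section we parametrize $\Ac$ by directions. We then show that $(x_t,y_t)$ governs the step frequencies of a long path in direction $t$. Fix an admissible $S$ of degree $d$ and put
\[
 Q:=1-S,\qquad S_1:=xS_x,\qquad S_2:=yS_y,\qquad H_t:=tS_2-(1-t)S_1 .
\]
On $\Ac$ we have $1\leq S_1+S_2\leq d$.

\begin{lem}\label{lem_arc}
\leavevmode
\begin{enumerate}
\item The function $S_1/(S_1+S_2)$ maps $\Ac$ bijectively onto $[0,1]$. Its inverse $t\mapsto(x_t,y_t)$ is analytic on a neighbourhood of $[0,1]$.
\item The polynomials $Q$ and $H_t$ vanish at $(x_t,y_t)$, and their Jacobian determinant with respect to $x,y$ is non-zero there.
\item There are finitely many critical directions $t$. If $S$ and $P$ have algebraic coefficients, then $t$, $x_t$ and $y_t$ are algebraic for each of them.
\end{enumerate}
\end{lem}
\begin{proof}
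Both $S_x$ and $S_y$ are positive on $\RR_{\geq0}^2$. So $\Ac$ is an analytic arc which joins a point $(0,y_*)$ to a point $(x_*,0)$. Take a point of $\Ac$, and let $\mu:=S_1+S_2$ and $t:=S_1/\mu$ at this point. Then $Q$ and $H_t$ vanish there. Their Jacobian is $J=S_y\,\partial_xH_t-S_x\,\partial_yH_t$.

If $x=0$, then $t=0$, $H_0=-xS_x$ and $J=-S_xS_y\neq0$. The case $y=0$ is symmetric. If $xy\neq0$, put $\partial:=(1-t)x\partial_x-ty\partial_y$. Then $H_t=-\partial S$, and at our point
\[
 xyJ=S_2\,x\partial_xH_t-S_1\,y\partial_yH_t=-\mu\,\partial^2S=-\mu\sum_{i,j} s_{ij}\bigl((1-t)i-tj\bigr)^2x^iy^j<0 .
\]
Since $H_t=(S_1+S_2)\bigl(t-S_1/(S_1+S_2)\bigr)$, it follows that $S_1/(S_1+S_2)$ has non-zero derivative everywhere along $\Ac$. Its values at the end points are $0$ and $1$. This proves (a) and (b).

The function $P(x_t,y_t)$ is analytic and not identically zero, so it has finitely many zeros in $[0,1]$. In the algebraic case, some irreducible factor of $Q$ over $\Qb$ vanishes on all of $\Ac$, again by analyticity. It does not divide $P$, so its common zeros with $P$ are algebraic. This proves (c).
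\end{proof}

\begin{notation}\label{notation}
For $(m,n)\neq(0,0)$, put $N:=m+n$, $t:=m/N$ and $w:=1/N$. A \emph{step} is a pair $\sigma=(i,j)$ with $s_\sigma>0$. A \emph{type} of $(m,n)$ is a family $\mathbf n=(n_\sigma)$ of non-negative integers, indexed by the steps, with $\sum n_\sigma\sigma=(m,n)$. Its length $L:=\sum n_\sigma$ satisfies $N/d\leq L\leq N$. Its weight is
\[
 \omega(\mathbf n):=\frac{(L+\nu-1)!}{(\nu-1)!}\prod_\sigma\frac{s_\sigma^{n_\sigma}}{n_\sigma!}.
\]
Expanding $(1-S)^{-\nu}$ shows that the weights add up to $b(m,n)$. We give $\mathbf n$ the probability $\omega(\mathbf n)/b(m,n)$ and consider the random variables
\[
 W:=\frac1{L+\nu-1},\qquad X:=\frac{n_{10}W}{s_{10}},\qquad Y:=\frac{n_{01}W}{s_{01}} .
\]
The variables $X$ and $Y$ are bounded, and $0<W\leq dw$. Implied constants never depend on $(m,n)$.
\end{notation}

\begin{lem}\label{lem_conc}
There is $c>0$ such that
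\[
 |X-x_t|+|Y-y_t|=O(w^{1/3})
\]
outside an event of probability $O(\exp(-cN^{1/3}))$.
\end{lem}
\begin{proof}
Put $p_\sigma:=s_\sigma x_t^iy_t^j$ for $\sigma=(i,j)$, with $0^0=1$. Then $\sum p_\sigma=1$ and $\sum p_\sigma\sigma=\mu\cdot(t,1-t)$, where $\mu=(S_1+S_2)(x_t,y_t)$. For every type we have
\begin{equation}\label{eq_tilt}
 x_t^my_t^n\,\omega(\mathbf n)=\binom{L+\nu-1}{L}\pi(\mathbf n),\qquad \pi(\mathbf n):=L!\prod_\sigma\frac{p_\sigma^{n_\sigma}}{n_\sigma!}.
\end{equation}
Here $x_t^my_t^n>0$, because $x_t=0$ only if $m=0$, and $y_t=0$ only if $n=0$.

We first find one type for which $\pi(\mathbf n)$ is not too small. Put $\lambda:=N/\mu$ and $\lambda_\sigma:=\lambda p_\sigma$, so that $\sum\lambda_\sigma\sigma=(m,n)$. Choose $n_\sigma:=\lfloor\lambda_\sigma\rfloor$ for $\sigma\neq(1,0),(0,1)$, and determine $n_{10}$ and $n_{01}$ by $\sum n_\sigma\sigma=(m,n)$. Then $n_{10}-\lambda_{10}$ and $n_{01}-\lambda_{01}$ are non-negative and bounded. From $e^\lambda\geq\lambda^L/L!$ we get
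\[
 \pi(\mathbf n)\geq\prod_\sigma e^{-\lambda_\sigma}\frac{\lambda_\sigma^{n_\sigma}}{n_\sigma!}.
\]
The Poisson distribution with mean $\lambda_\sigma$ has its largest mass at $\lfloor\lambda_\sigma\rfloor$. By Markov's inequality, this mass is at least $1/(4\lambda_\sigma+2)\gg1/N$. It remains to consider the two unit steps. If $m=0$, then $\lambda_{10}=n_{10}=0$ and the factor for $(1,0)$ equals $1$. If $m\geq1$, then $m=\lambda x_tS_x(x_t,y_t)\ll\lambda_{10}$, so $\lambda_{10}\gg1$. Moving a bounded distance from $\lfloor\lambda_{10}\rfloor$ to $n_{10}$ then changes the mass by a bounded factor. The step $(0,1)$ is treated in the same way. Hence
\begin{equation}\label{eq_lower}
 x_t^my_t^n\,b(m,n)\gg N^{-C},
\end{equation}
where $C$ is the number of steps.

For fixed $L$, the numbers $\pi(\mathbf n)$ are multinomial probabilities. Hoeffding's inequality \cite{hoeffding} states that a binomial variable $B$ with parameters $L,p$ satisfies $|B/L-p|>\eta$ with probability at most $2\exp(-2L\eta^2)$. So the types of length $L$ with
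\[
 \max\bigl(|n_{10}/L-p_{10}|,\ |n_{01}/L-p_{01}|\bigr)>N^{-1/3}
\]
have total $\pi$-mass at most $4\exp(-2N^{1/3}/d)$. Summing over $L\leq N$ and using \eqref{eq_tilt} and \eqref{eq_lower}, we see that these types have probability $O(\exp(-cN^{1/3}))$. All other types satisfy the asserted estimate, since $p_{10}=s_{10}x_t$ and $p_{01}=s_{01}y_t$.
\end{proof}

\section{Localization of the normalized coefficients}\label{sec_loc}
We keep Notation~\ref{notation}. For $G\in\CC[x,y]$, define
\[
 \av{G}:=\frac{[x^my^n]\,(GQ^{-\nu})}{b(m,n)} .
\]
Thus $\av1=1$ and $\av P=a(m,n)/b(m,n)$. The next proposition says that this linear functional is concentrated near $(x_t,y_t)$.

\begin{prop}\label{prop_loc}
Let $\xi\in[0,1]$, and let $G\in\CC[x,y]$ vanish to order at least $K$ at $(x_\xi,y_\xi)$. Then, for large $N$,
\[
 \av G=O\bigl((|t-\xi|+w^{1/3})^K\bigr).
\]
In particular, $\av P\to P(x_\xi,y_\xi)$ as $N\to\infty$ and $t\to\xi$.
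\end{prop}
\begin{proof}
Define a linear map $T$ from $\CC[x,y]$ to the rational functions in $X,Y,W$ by
\[
 T(x^iy^j):=\frac{\prod_{0\leq l<i}(X-lW/s_{10})\,\prod_{0\leq l<j}(Y-lW/s_{01})}{\prod_{0\leq l<i+j}(1-lW)} .
\]
Let $N$ be large in terms of $i+j$. Subtracting $i$ from $n_{10}$ and $j$ from $n_{01}$ is a bijection from the types of $(m,n)$ with $n_{10}\geq i$ and $n_{01}\geq j$ onto the types of $(m-i,n-j)$. It multiplies the weight by the value of $T(x^iy^j)$. On the remaining types of $(m,n)$, this value is zero. By linearity,
\begin{equation}\label{eq_expect}
 \av G=\mathbb E\bigl[(TG)(X,Y,W)\bigr].
\end{equation}

Let us expand $TG$ as a power series in $X-x_\xi$, $Y-y_\xi$ and $W$, and give these variables the weights $1$, $1$ and $2$. We claim that $TG$ has weighted order at least $K$. The definition of $T$ gives $T(xF)=X\cdot\rho(TF)$ for every polynomial $F$, where $\rho$ is the substitution
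\[
 (X,Y,W)\longmapsto\Bigl(\frac{X-W/s_{10}}{1-W},\ \frac{Y}{1-W},\ \frac{W}{1-W}\Bigr).
\]
This substitution changes $X$ and $Y$ by multiples of $W$, and it changes $W$ by a multiple of $W^2$. Hence $\rho-1$ raises the weighted order by at least one. The identity
\[
 T\bigl((x-x_\xi)F\bigr)=(X-x_\xi)\,\rho(TF)+x_\xi\,(\rho-1)(TF)
\]
now shows that multiplying $F$ by $x-x_\xi$ raises the weighted order of $TF$ by at least one. The same holds for $y-y_\xi$, and the claim follows by induction.

The denominator of $TG$ is a product of factors $1-lW$. Therefore
\[
 TG=O\bigl((|X-x_\xi|+|Y-y_\xi|+W^{1/2})^K\bigr)
\]
for bounded $X,Y$ and small $W$. By Lemma~\ref{lem_arc}, we have $|x_t-x_\xi|+|y_t-y_\xi|\ll|t-\xi|$. The estimate now follows from \eqref{eq_expect} and Lemma~\ref{lem_conc}, since $TG$ is bounded on the exceptional event. For the last assertion, take $G=P-P(x_\xi,y_\xi)$ and $K=1$.
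\end{proof}

\section{An asymptotic expansion with algebraic coefficients}\label{sec_exp}
We now refine the limit in Proposition~\ref{prop_loc} to a full expansion. Consider the first order differential operators
\begin{align*}
 D_1G&:=Q\cdot(x\partial_x+y\partial_y)G+(\nu-1)(S_1+S_2)G,\\
 D_2G&:=S_2\,x\partial_xG-S_1\,y\partial_yG .
\end{align*}

\begin{lem}\label{lem_parts}
For all $G\in\CC[x,y]$, we have $\av{QG}=w\av{D_1G}$ and $\av{H_tG}=w\av{D_2G}$.
\end{lem}
\begin{proof}
Direct differentiation, using $x\partial_xS_2=y\partial_yS_1$, gives
\begin{align*}
 (x\partial_x+y\partial_y)\bigl(QG\,Q^{-\nu}\bigr)&=(D_1G)\,Q^{-\nu},\\
 x\partial_x\bigl(S_2G\,Q^{-\nu}\bigr)-y\partial_y\bigl(S_1G\,Q^{-\nu}\bigr)&=(D_2G)\,Q^{-\nu}.
\end{align*}
The operators $x\partial_x$ and $y\partial_y$ multiply the coefficient of $x^my^n$ by $m$ and by $n$, respectively. Compare these coefficients and divide by $N\,b(m,n)$.
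\end{proof}

\begin{prop}\label{prop_exp}
Let $S$ and $P$ have algebraic coefficients, let $\xi$ be a critical direction, and put $\tau:=t-\xi$. There is $\Phi\in\Qb[[\tau,w]]$ such that, for every $K$ and all large $N$,
\[
 \frac{a(m,n)}{b(m,n)}=\Phi_{<K}(\tau,w)+O\bigl((|\tau|+w)^K\bigr).
\]
Moreover, $\Phi(\tau,0)$ is the Taylor series of $P(x_{\xi+\tau},y_{\xi+\tau})$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem_arc}, the numbers $\xi,x_\xi,y_\xi$ are algebraic. We extend $\av{\cdot}$ to the polynomial ring $\Qb[x,y,\tau,w]$ by giving $\tau$ and $w$ their numerical values. Let us grade this ring by assigning the weight $1$ to $x-x_\xi$, $y-y_\xi$ and $\tau$, and the weight $3$ to $w$. Write $\Fc^K$ for the span of the monomials of weight at least $K$. Proposition~\ref{prop_loc} gives
\begin{equation}\label{eq_filt}
 \av G=O\bigl((|\tau|+w^{1/3})^K\bigr)\qquad\text{for }G\in\Fc^K .
\end{equation}

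The polynomials $Q$ and $H:=H_{\xi+\tau}$ lie in $\Fc^1$. By Lemma~\ref{lem_arc}\,(b), their parts of weight $1$ form, together with $\tau$, a basis of the polynomials of weight $1$. So every $G\in\Fc^K$ can be written as
\[
 G=g+QG_1+HG_2+G_3,
\]
with $g\in\Qb[\tau,w]$ homogeneous of weight $K$, with $G_1,G_2\in\Fc^{K-1}$, and with $G_3\in\Fc^{K+1}$. For $K=0$ we take $G_1=G_2=0$. Lemma~\ref{lem_parts} yields
\begin{equation}\label{eq_step}
 \av G=g+\av{G'},\qquad G':=wD_1G_1+wD_2G_2+G_3 .
\end{equation}
The operators $D_1$ and $D_2$ lower the weight by at most one, and $w$ has weight $3$. Hence $G'\in\Fc^{K+1}$.

Start with $P_0:=P$ and iterate \eqref{eq_step}. We obtain $P_K\in\Fc^K$ and polynomials $g_K\in\Qb[\tau,w]$ of weight $K$, all independent of $(m,n)$, such that
\[
 \av P=g_0+\dots+g_{K-1}+\av{P_K}.
\]
Put $\Phi:=\sum_K g_K$. The polynomial $g_0+\dots+g_{3K-1}$ differs from $\Phi_{<K}$ only by monomials of total degree at least $K$. By \eqref{eq_filt}, we have $\av{P_{3K}}=O(|\tau|^{3K}+w^K)$. This proves the expansion.

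Finally, substitute $(x,y,w)=(x_{\xi+\tau},y_{\xi+\tau},0)$. This annihilates $Q$, $H$ and $w$, and it maps $\Fc^K$ into $\tau^K\CC[[\tau]]$. Thus $P_K$ and $g_K+P_{K+1}$ have the same image for every $K$, which gives the last assertion.
\end{proof}

\section{Proof of the main results}\label{sec_main}
We begin with the algebraic case, from which the general one follows by specialization.

\begin{proof}[Proof of Theorem~\ref{thm_bound}]
Let $\Ec$ be the set of $(m,n)\neq(0,0)$ with $|a(m,n)|\leq N^{-\kappa}b(m,n)$. By Proposition~\ref{prop_loc}, every limit point of $t$ along $\Ec$ is a critical direction. So $\Ec$ is the union of a finite set and of finitely many infinite sets $\Ec_\xi$, where $\xi$ is a critical direction and $t\to\xi$ along $\Ec_\xi$.

Fix such a $\xi$, of multiplicity $e'\leq e$, and put $\Zc:=\{(m,m+n):(m,n)\in\Ec_\xi\}$. By Proposition~\ref{prop_exp}, the function $v:=a/b$ has an expansion $\Phi=\sum c_{ij}\tau^iw^j\in\Qb[[\tau,w]]$ on $\Zc$, and $\Phi(\tau,0)$ has order $e'$. If $\kappa=8e+6$, then condition (a) of Theorem~\ref{thm_crit} holds.

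Suppose instead that $e=1$ and $\kappa\geq2+\epsilon$ with $0<\epsilon\leq1$. Then $c_{00}=0$ and $c_{10}\neq0$. From $v=c_{10}\tau+O(w+\tau^2)$ we get $\tau=O(w)$. Hence
\[
 c_{10}\tau+c_{01}w+c_{20}\tau^2+c_{11}\tau w+c_{02}w^2=O(w^{2+\epsilon}).
\]
It follows that $\tau=\beta w+\gamma w^2+O(w^{2+\epsilon})$, with the algebraic numbers
\[
 \beta:=-c_{01}/c_{10},\qquad\gamma:=-(c_{20}\beta^2+c_{11}\beta+c_{02})/c_{10}.
\]
This is condition (b) of Theorem~\ref{thm_crit}.

In both cases $\Ec_\xi$ lies on finitely many curves defined over $\QQ$, and $\xi$ has degree at most $2$. This gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $Z$ be the set of zeros of $a$. Consider the non-zero coefficients of $S$, together with the real and imaginary parts of the coefficients of $P$, as a point $\mathbf c$ of a real affine space. The real and imaginary parts of each $a(m,n)$ are polynomials in $\mathbf c$ with rational coefficients. Their vanishing for all $(m,n)\in Z$ defines a real algebraic set $V$ over $\QQ$, and $\mathbf c\in V$. By Hilbert's basis theorem, finitely many of these equations suffice.

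The real algebraic numbers form a real closed field. So by the Tarski--Seidenberg principle, every open box with rational corners around $\mathbf c$ contains a point of $V$ with algebraic coordinates. Let $S'$ and $P'$ be the corresponding polynomials. If the box is small, then $S'$ is admissible. Choose $(x,y)\in\Ac$ with $P(x,y)\neq0$. The positive arc of $S'$ contains a point $(\lambda x,\lambda y)$ with $\lambda$ close to $1$, and $P'$ does not vanish there if the box is small enough. Thus Theorem~\ref{thm_bound} applies to $P'/(1-S')^\nu$. The coefficients of this function vanish on $Z$, so $Z$ lies on a curve defined over $\QQ$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_delannoy}]
Take $S=x+y+xy$, $\nu=1$ and $P=y^2-x$. Then $a(m+1,n+2)=D(m+1,n)-D(m,n+2)$. At a critical direction $t$, the number $y=y_t$ is a root of the irreducible polynomial $y^3+y^2+y-1$, and
\[
 \frac{t}{1-t}=\frac{S_1}{S_2}=\frac{y(1+y)}{1+y^2}.
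\]
This is an irrational element of the cubic field $\QQ(y)$. So $t$ has degree $3$, and Theorem~\ref{thm_bound} gives the result.
\end{proof}

\section{\texorpdfstring{The proof for equations of Erd\H{o}s--Moser type}{The proof for equations of Erdos-Moser type}}\label{sec_EM}
This section is devoted to Theorem~\ref{thm_EM}. We may assume $\epsilon\leq1$. Put
\[
 R(k,m):=\sum_{j=1}^{m-1}\frac{(j)_{k,h}}{(m)_{k,h}},
\]
and suppose that $|R(k,m)-a|\leq(k+m)^{-2-\epsilon}$ on an infinite set $\Ec$ of pairs. All limits are taken along $\Ec$. We use the constants
\begin{gather*}
 c:=\log(1+1/a),\qquad \theta:=(1+1/a)^h,\qquad r:=2a+1,\qquad s:=a(a+1),\\
 u:=\frac{1-\theta^{-1}}{h},\qquad v:=\frac{1-\theta^{-2}}{h},\qquad
 \gamma:=\frac{rs}{2}u^2-\frac{12s+1-h^2}{24}\,v .
\end{gather*}
All of them except $c$ are algebraic, and $r^2=4s+1$. The next proposition is the counterpart for $h>0$ of the expansion in \cite{GMZ}.

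\begin{prop}\label{prop_EM}
Put $U:=m-(h+r)/2$ and $V:=U+kh$. Then $U\to\infty$, and
\[
 V=\theta U+\frac{\theta h\gamma}{U}+O(U^{-1-\epsilon}).
\]
\end{prop}
\begin{proof}
Let $\ell(z):=\sum_{0\leq i<k}(z+ih)^{-1}$ be the logarithmic derivative of $(z)_{k,h}$. Write $\ell,\ell',\ell''$ for the values of this function and of its derivatives at $m$. Let $\varphi(z):=\sum_{j\geq1}\exp(-jz)$, so that $\varphi(c)=a$.

Since $\ell(z)$ is decreasing, we have
\begin{equation}\label{eq_tail}
 (m-j)_{k,h}/(m)_{k,h}\leq\exp(-j\ell)\qquad(1\leq j<m).
\end{equation}
Thus $R\leq\varphi(\ell)$ and $\limsup\ell\leq c$. As $h\ell\geq\log(1+kh/m)$, it follows that $k\ll m$ and $m\to\infty$. The $i$-th derivative of $\ell(z)$ is therefore $O(m^{-i})$ on $[m/2,m]$. For $j\leq m^{1/4}$, Taylor's formula gives
\begin{equation}\label{eq_term}
 \frac{(m-j)_{k,h}}{(m)_{k,h}}=\exp(-j\ell)\Bigl(1+\frac{j^2\ell'}{2}-\frac{j^3\ell''}{6}+\frac{j^4\ell'^2}{8}+O\Bigl(\frac{j^6}{m^3}\Bigr)\Bigr).
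\end{equation}
If $\ell\to c'$ along a subsequence, then \eqref{eq_term} and Fatou's lemma give $a\geq\sum_{j\geq1}\exp(-jc')$, so $c'\geq c$. Hence $\ell\to c$. Summing \eqref{eq_term}, and using \eqref{eq_tail} for $j>m^{1/4}$, we obtain
\begin{equation}\label{eq_R}
 R=\varphi(\ell)+\frac{\ell'}{2}\varphi''(\ell)+\frac{\ell''}{6}\varphi'''(\ell)+\frac{\ell'^2}{8}\varphi^{(4)}(\ell)+O(m^{-3}).
\end{equation}
From $\varphi'=-\varphi(1+\varphi)$ we find
\[
 \varphi'(c)=-s,\quad\varphi''(c)=rs,\quad\varphi'''(c)=-s(6s+1),\quad\varphi^{(4)}(c)=rs(12s+1).
\]

Put $x:=m-h/2$ and $y:=x+kh$. The midpoint form of the Euler--Maclaurin formula gives, up to errors $O(m^{-3})$,
\[
 \ell=\frac1h\log\frac yx-\frac h{24}\Bigl(\frac1{x^2}-\frac1{y^2}\Bigr),\qquad
 \ell'=-\frac1h\Bigl(\frac1x-\frac1y\Bigr),\qquad
 \ell''=\frac1h\Bigl(\frac1{x^2}-\frac1{y^2}\Bigr).
\]
Define $\delta$ by $y/x=\theta\exp(h\delta)$. By \eqref{eq_R} we have $\varphi(\ell)=a+O(1/m)$, so $\delta=O(1/m)$. Again up to errors $O(m^{-3})$, this gives
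\[
 \ell=c+\delta-\frac{h^2v}{24x^2},\qquad\ell'=-\frac ux-\frac{\delta}{\theta x},\qquad\ell''=\frac v{x^2}.
\]
We insert these values in \eqref{eq_R}:
\begin{multline*}
 \frac{R-a}{s}=-\delta-\frac{ru}{2x}+\frac{r\delta^2}{2}-\frac{r\delta}{2\theta x}+\frac{(6s+1)u\delta}{2x}\\
 +\frac1{x^2}\Bigl(\frac{h^2v}{24}-\frac{(6s+1)v}{6}+\frac{r(12s+1)u^2}{8}\Bigr)+O(m^{-3}).
\end{multline*}
The left-hand side is $O(m^{-2-\epsilon})$. We get first $\delta=-ru/(2x)+O(m^{-2})$, and then
\[
 \delta=-\frac{ru}{2x}+\frac{\delta_2}{x^2}+O(m^{-2-\epsilon}),\qquad
 \delta_2:=\frac{rs}{2}u^2+\frac{r^2u}{4\theta}+\frac{h^2-24s-4}{24}\,v .
\]
The identity $2u/\theta+hu^2=v$ shows that $\delta_2+hr^2u^2/8=\gamma$. Consequently
\[
 y=\theta x\exp(h\delta)=\theta x-\frac{r(\theta-1)}{2}+\frac{\theta h\gamma}{x}+O(m^{-1-\epsilon}).
\]
Since $U=x-r/2$ and $V=y-r/2$, the proposition follows.
\end{proof}

The hypothesis $h\neq1$ enters only through the following lemma.

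\begin{lem}\label{lem_gamma}
If $h\neq1$, then $\gamma\neq0$.
\end{lem}
\begin{proof}
With $z_0:=c/2$, we have $r=\coth z_0$, $s=1/(4\sinh^2z_0)$ and $hu^2/v=\tanh(hz_0)$. Hence $\gamma=-\frac{rsv}{2h}\,f(z_0)$, where
\[
 f(z):=h\tanh z\cdot\Bigl(1+\frac{1-h^2}{3}\sinh^2z\Bigr)-\tanh(hz).
\]
We have $f(0)=0$ and
\[
 \frac{f'(z)}{h}=\tanh^2(hz)-\tanh^2z+(1-h^2)\,\frac{\tanh^2z+2\sinh^2z}{3}.
\]
Let $z>0$. The derivative of $\tanh^2z$ lies between $0$ and $2z$, so
\[
 |\tanh^2(hz)-\tanh^2z|\leq|1-h^2|\,z^2 .
\]
The derivative of $(\tanh z+2\sinh z)/3$ exceeds $1$, by the inequality of arithmetic and geometric means. Therefore
\[
 \frac{\tanh^2z+2\sinh^2z}{3}\geq\Bigl(\frac{\tanh z+2\sinh z}{3}\Bigr)^2>z^2 .
\]
So $f'(z)$ has the sign of $1-h^2$ for all $z>0$, and $f(z_0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_EM}]
Since $a$ and $h$ are rational, there is an integer $g\geq1$ such that $gU$ and $gV$ are integers for all $(k,m)$. We distinguish three cases, according to the degree of $\theta$.

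Suppose that $\theta$ is rational. The numbers $V-\theta U$ are rational with bounded denominators, and they tend to $0$ by Proposition~\ref{prop_EM}. So they vanish eventually. This forces $\gamma=0$, contrary to Lemma~\ref{lem_gamma}.

Suppose that $\theta$ is quadratic. A power of $\theta$ is rational, so its real conjugate is $-\theta$ and $\theta^2\in\QQ$. The numbers $V^2-\theta^2U^2$ are then rational with bounded denominators. By Proposition~\ref{prop_EM} they converge to
\[
 2\theta^2h\gamma=\frac{rs}{h}(\theta^2+1-2\theta)-\frac{12s+1-h^2}{12}(\theta^2-1).
\]
This limit is irrational, which is impossible.

Finally, suppose that $\theta$ has degree at least $3$. By Proposition~\ref{prop_EM}, the pairs $(p,q)=(gV,gU)$ with $U>0$ satisfy condition (b) of Theorem~\ref{thm_crit} with $\xi=\theta$. So $\theta$ has degree at most $2$, a contradiction. Hence $\Ec$ cannot be infinite.
\end{proof}

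\section{Proof of the criterion}\label{sec_crit}
It remains to prove Theorem~\ref{thm_crit}. We use two classical results.

\begin{thm*}[Schmidt, {\cite[Ch.~VI, Thm.~1F]{schmidt}}]
Let $\Lambda_1,\dots,\Lambda_M$ be linearly independent linear forms in $M$ variables with complex algebraic coefficients, and let $\eta>0$. The non-zero $\mathbf z\in\ZZ^M$ with $|\Lambda_1(\mathbf z)\cdots\Lambda_M(\mathbf z)|<\|\mathbf z\|^{-\eta}$ lie in finitely many proper subspaces of $\QQ^M$.
\end{thm*}

\begin{thm*}[Siegel, \cite{siegel}]
An absolutely irreducible affine plane curve over $\QQ$ with infinitely many integral points has at most two points at infinity.
\end{thm*}

Let $\mathcal V_D$ be the space of polynomials in two variables over $\Qb$ of degree at most $D$. Its dimension is $M=(D+1)(D+2)/2$.

\begin{lem}\label{lem_schmidt}
Let $D\geq1$. Suppose that $\mathcal V_D$ has a basis $G_0,\dots,G_{M-1}$ with $\prod_l|G_l(p,q)|=O(q^{-\eta})$ on $\Zc$, for some $\eta>0$. Then $\Zc$ lies on finitely many curves defined over $\QQ$.
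\end{lem}
\begin{proof}
The $G_l(p,q)$ are independent linear forms in the integral vector $\mathbf z=(p^iq^j)_{i+j\leq D}$, whose norm is $O(q^D)$. For large $q$ their product is less than $\|\mathbf z\|^{-\eta/(2D)}$ in absolute value. By Schmidt's theorem, these $\mathbf z$ lie in finitely many rational hyperplanes. Each hyperplane gives a non-zero polynomial equation for $(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_crit}]
Assume first condition (b), and put $\Lambda:=p-\xi q-\beta$. The polynomials
\[
 q^2,\qquad q,\qquad 1,\qquad q\Lambda-\gamma,\qquad\Lambda,\qquad\Lambda^2
\]
form a basis of $\mathcal V_2$. On $\Zc$, the last three are $O(q^{-\epsilon})$, $O(q^{-1})$ and $O(q^{-2})$. The product of all six is $O(q^{-\epsilon})$, so Lemma~\ref{lem_schmidt} applies.

Now assume condition (a). Put $D:=4e$ and $\kappa:=8e+6$, so that $M=e\kappa+1$. The expansion of $v$ gives $v=c\tau^e+O(w+|\tau|^{e+1})$ with $c\neq0$. Since $v=O(w)$ and $\tau\to0$, we conclude that
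\begin{equation}\label{eq_tau}
 |\tau|+w\ll w^{1/e}\qquad\text{on }\Zc .
\end{equation}
To $G\in\mathcal V_D$ we attach the polynomial $\widetilde G(\tau,w):=w^DG\bigl((\xi+\tau)/w,1/w\bigr)$. For $0\leq j\leq\kappa$, let
\[
 \mathcal V^j:=\bigl\{G\in\mathcal V_D:\ \widetilde G\in(\Phi,w^j)\subseteq\Qb[[\tau,w]]\bigr\}.
\]
The ring $\Qb[[\tau,w]]/(\Phi,w)$ has dimension $e$ over $\Qb$. Filtering by powers of $w$, we see that $\Qb[[\tau,w]]/(\Phi,w^j)$ has dimension at most $ej$. Hence $\dim\mathcal V^j\geq M-ej$. The spaces $\mathcal V^j$ decrease with $j$, so $\mathcal V_D$ has a basis $G_0,\dots,G_{M-1}$ with $G_l\in\mathcal V^{\lfloor l/e\rfloor}$.

Let $G\in\mathcal V^j$, say $\widetilde G=A\Phi+w^jB$, and put $K:=e\kappa$. The polynomial
\[
 \widetilde G-A_{<K}\Phi_{<K}-w^jB_{<K}
\]
has only terms of degree at least $K$. By \eqref{eq_tau}, it is $O(w^\kappa)$ on $\Zc$. For the same reason $\Phi_{<K}=v+O(w^\kappa)=O(w^\kappa)$. Thus $\widetilde G=O(w^j)$, that is, $G(p,q)=O(q^{D-j})$ on $\Zc$. It follows that $\prod_l|G_l(p,q)|=O(q^{-\eta})$ with
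\[
 \eta=\sum_{l=0}^{e\kappa}\Bigl\lfloor\frac le\Bigr\rfloor-MD=\frac{e\kappa(\kappa-1)}{2}+\kappa-4e(e\kappa+1)=20e^2+19e+6>0 .
\]
So Lemma~\ref{lem_schmidt} applies in this case too.

In either case, some polynomial which is irreducible over $\QQ$ vanishes at infinitely many points of $\Zc$. It is absolutely irreducible, because two distinct conjugate curves meet in finitely many points. Since $q\to\infty$ and $p/q\to\xi$, its homogeneous part of highest degree vanishes at $(\xi,1)$. Hence every conjugate of $\xi$ gives a point at infinity of this curve. Siegel's theorem yields $[\QQ(\xi):\QQ]\leq2$.
\end{proof}

\end{document}
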